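\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\title[Bandlimited functions near the critical density]{Bounded bandlimited functions near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Beurling's strict density inequalities for bounded bandlimited
functions from an interval to every compact spectrum in every dimension. If the
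density of a sampling or interpolating sequence is within a factor $1\pm\eps$ of
the measure of the spectrum, then its constant is at least
$(1/\pi-o(1))\log(1/\eps)$, uniformly in the spectrum and in the dimension. This
is best possible up to a factor of two. For convex spectra in $\R^d$ we find the
optimal order $\log^d(1/\eps)$, and for the ball we show that the growth is
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^d$ be a compact set of positive measure $|S|$. We write
$e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The signals of
finite energy with frequencies in $S$ form the Paley--Wiener space $PW_S$. Those
of finite amplitude form the Bernstein space
\[
B_S=\{F\in L^\infty(\R^d):\ \hat F\text{ is supported in }S\},
\]
whose elements are taken to be continuous.

Already for an interval the second model has two defects which the first one
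does not have. One concerns filtering. The ideal filter with pass band $S$ is
the convolution with
\[
k_S(x)=\int_S e(x\cdot\xi)\,d\xi ,
\]
and this kernel is not integrable. The unboundedness of filters is what led
Lyubarskii and Ortega-Cerd\`a \cite{LO14} to bandlimited Lipschitz functions.
The other defect concerns discretization: a bounded signal can be neither
sampled nor interpolated at exactly the Nyquist rate. We show here that, for an
arbitrary spectrum, the first defect forces the second, and we measure by how
much.

Throughout, a \emph{sequence} is a nonempty locally finite subset of $\R^d$.

\begin{definition}
A sequence $\La$ is \emph{sampling} for $B_S$ if there is a constant $C$ such
that $\|F\|_\infty\le C\sup_\La|F|$ for all $F\in B_S$. The infimum of such
constants is denoted by $K(\La)$.
\end{definition}

\begin{definition}
A sequence $\La$ is \emph{interpolating} for $B_S$ if every
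$a\in\ell^\infty(\La)$ is the restriction of some $F\in B_S$. The open mapping
theorem then provides $F$ with $\|F\|_\infty\le C\|a\|_\infty$. The infimum of
such constants $C$ is denoted by $K_0(\La)$.
\end{definition}

Both constants are at least one. Put $Q_R=[-R/2,R/2)^d$. The Beurling densities
of $\La$ are
\begin{align*}
D^+(\La)&=\limsup_{R\to\infty}\ \sup_x\frac{\#(\La\cap(x+Q_R))}{R^d},\\
D^-(\La)&=\liminf_{R\to\infty}\ \inf_x\frac{\#(\La\cap(x+Q_R))}{R^d}.
\end{align*}

When $S$ is an interval, Beurling \cite{B89} proved that a separated sequence is
sampling if and only if $D^-(\La)>|S|$, and interpolating if and only if
$D^+(\La)<|S|$. The same inequalities govern the Lipschitz class \cite{LO14}.
Still for an interval, Olevskii and Ulanovskii \cite{OU15,OU18} showed that the
constants grow at least logarithmically as the density tends to $|S|$; see
\cite{Y26} for a related problem of Erd\H{o}s.

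For general spectra the density inequalities are no longer sufficient, and what
remains of the theory is their necessity. Landau \cite{La67} proved that
$D^-(\La)\ge|S|$ for sampling and $D^+(\La)\le|S|$ for interpolation in $PW_S$,
and this carries over to $B_S$, see \cite{OU12}. In $PW_S$ the case of equality
depends on the spectrum: exponential Riesz bases exist for finite unions of
intervals \cite{KN15}, but not for the disk \cite{OC26,W26}. Strict inequalities
are usually derived from compactness and from stability under deformations, as
in \cite{B89,GHOR19}. That route needs some regularity and gives no estimate of
the gap.

Our main results say that in the uniform norm there is always a gap, and that it
has a lower bound which depends neither on the spectrum nor on the dimension.

\begin{theorem}\label{thm:inter}
Let $S\subset\R^d$ be any compact set of positive measure. If $\La$ is
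interpolating for $B_S$ and $K=K_0(\La)$, then
\[
D^+(\La)\le\bigl(1-c\,K^{-5}e^{-\pi K}\bigr)|S|,\qquad c=\frac1{2\pi^4e^4}.
\]
\end{theorem}

\begin{theorem}\label{thm:sampl}
Let $S\subset\R^d$ be any compact set of positive measure. If $\La$ is sampling
for $B_S$ and $K=K(\La)$, then
\[
D^-(\La)\ge\Bigl(1+\frac{2}{\pi e}\,K^{-2}e^{-\pi K}\Bigr)|S|.
\]
\end{theorem}

The set $S$ may be nowhere dense, it need not admit spectral synthesis, and no
separation of $\La$ is assumed.

It is convenient to read these bounds in the opposite direction. For
$0<\eps<1/2$ let $\kappa^{\rm s}_S(\eps)$ be the infimum of $K(\La)$ over the
sampling sequences with $D^-(\La)\le(1+\eps)|S|$. Let $\kappa^{\rm i}_S(\eps)$
be the infimum of $K_0(\La)$ over the interpolating sequences with
$D^+(\La)\ge(1-\eps)|S|$. If $\kappa_S$ stands for either of them, then
\begin{equation}\label{eq:log}
\kappa_S(\eps)\ge\frac1\pi\log\frac1\eps-O\Bigl(\log\log\frac1\eps\Bigr),
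\qquad \eps\to0,
\end{equation}
with an absolute implied constant. For an interval, arithmetic progressions give
$\kappa_S(\eps)\le\frac2\pi\log\frac1\eps+O(1)$; we recall the computation in
Section~\ref{sect:convex}. Thus no choice of the dimension, the spectrum and the
nodes can asymptotically beat equispaced nodes on the line by more than a factor
of two.

For convex spectra the dimension does play a role.

\begin{theorem}\label{thm:convex}
Let $S\subset\R^d$ be a convex body. Then
\[
\log^d\frac1\eps\lesssim\kappa_S(\eps)\lesssim\eps^{-d}.
\]
For a cube $\kappa_S(\eps)\simeq\log^d(1/\eps)$. For a ball and $d\ge2$,
\[
\kappa_S^{\rm s}(\eps)\gtrsim\eps^{-(d-1)/4},\qquad
\kappa_S^{\rm i}(\eps)\gtrsim\eps^{-(d-1)/(2d)}.
\]
\end{theorem}

Generating functions and division by linear factors, the usual tools for an
interval, are not available in this generality. We prove instead that a stable
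discretization near the critical density yields a stable approximation of the
ideal filter. For $\tau>0$ define the \emph{regularized Lebesgue constant}
\begin{equation}\label{eq:L}
L_S(\tau)=\min\Bigl\{\|u\|_1+\frac{\|v\|_2^2}{2\tau}:\ k_S=u+v\Bigr\}
=\int_{\R^d}H_\tau(|k_S|).
\end{equation}
Here $H_\tau(t)=t^2/(2\tau)$ for $t\le\tau$ and $H_\tau(t)=t-\tau/2$ for
$t\ge\tau$. The second equality is obtained by minimizing at each point.

\begin{theorem}\label{thm:filter}
Let $S\subset\R^d$ be a compact set of positive measure.
\begin{enumerate}
\item[(a)] If $\La$ is sampling for $B_S$ and $K=K(\La)$, then
$\Delta=D^-(\La)-|S|\ge0$ and
\[
L_S(\tau)\le K+\frac{K^2\Delta}{2\tau},\qquad\tau>0.
\]
\item[(b)] If $\La$ is interpolating for $B_S$ and $K=K_0(\La)$, then
$\Delta=|S|-D^+(\La)\ge0$ and, for $0<\eta\le1/3$,
\[
L_S(\tau)\le(1+4\eta)K,\qquad\tau>2K\eta^{-4}\Delta .
\]
\end{enumerate}
\end{theorem}

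Part (a) combines Beurling's balayage and Landau's concentration operator with
the classical averaging over translations of Marcinkiewicz and Berman. In
part (b) there is no bounded operator to average, because the bounded
interpolant need not depend linearly on the data. We get around this by
interpolating random superpositions of translates of one function.

The other ingredient is the bound $L_S(\tau)\ge\frac1\pi\log(|S|/\tau)$, valid
for all $S$. It is a stable form of Littlewood's conjecture on exponential sums,
which was proved by Konyagin \cite{Ko81} and by McGehee, Pigno and Smith
\cite{MPS81}. We deduce it from Szeg\H{o}'s theorem.

\medskip
\noindent{\bf Remark.} Two questions are not settled here. We do not know
whether $1/\pi$ can be replaced by $2/\pi$ in \eqref{eq:log}, nor whether the
lower bound $\log^d(1/\eps)$ holds without convexity.
\medskip

Section~\ref{sect:sampling} contains the proof of Theorem~\ref{thm:filter}(a).
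Part (b) is proved for trigonometric polynomials in Section~\ref{sect:periodic}
and in general in Section~\ref{sect:general}. In Section~\ref{sect:filters} we
estimate $L_S$ from below, obtain Theorems~\ref{thm:inter} and~\ref{thm:sampl},
and return to Lipschitz functions. Section~\ref{sect:convex} is devoted to
Theorem~\ref{thm:convex}.

The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $d$.
For a finite measure or an integrable function $\mu$ we put
$\check\mu(\xi)=\hat\mu(-\xi)$. The total variation is denoted by $\|\mu\|$ and
the Hilbert--Schmidt norm by $\|\cdot\|_\HS$.

\section{Sampling sequences}\label{sect:sampling}

Let $\La$ be sampling for $B_S$ and $K=K(\La)$. We may assume that $D^-(\La)$ is
finite. We write $k=k_S$ and $\Delta=D^-(\La)-|S|$.

A function in $L^2$ with compact spectrum tends to zero at infinity, so the
traces of $PW_S$ form a subspace of $c_0(\La)$. On this subspace the functional
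$F|_\La\mapsto F(x)$ has norm at most $K$. By the Hahn--Banach theorem there are
coefficients $c_\la(x)$ such that
\begin{equation}\label{eq:balayage}
\sum_{\la\in\La}|c_\la(x)|\le K,\qquad
F(x)=\sum_{\la\in\La}c_\la(x)F(\la),\quad F\in PW_S .
\end{equation}
The ball of radius $K$ in $\ell^1(\La)$ is compact and metrizable in the
weak-star topology, and the pairs $(x,c)$ satisfying \eqref{eq:balayage} form a
closed set. By the measurable selection theorem \cite{KR65} we can take the
functions $c_\la$ to be Borel.

Choose cubes $U_j$ of side $R_j\to\infty$ with
$\#(\La\cap U_j)/|U_j|\to D^-(\La)$. Let $V_j$ be the concentric cube of side
$R_j-\sqrt{R_j}$. The measures
\[
\nu_j=\frac1{|V_j|}\int_{V_j}\sum_{\la\in\La}c_\la(x)\,\delta_{\la-x}\,dx
\]
have norm at most $K$. After passing to a subsequence, they converge weak-star
to a measure $\nu$ with $\|\nu\|\le K$. Applying \eqref{eq:balayage} to the
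translates of $F$ we get $\int F\,d\nu=F(0)$ for all $F\in PW_S$, that is,
\begin{equation}\label{eq:onS}
\check\nu=1\quad\text{a.e. on }S.
\end{equation}
Our task is to show that $\check\nu$ is small outside $S$.

From now on we omit the index $j$, and $o(\cdot)$ refers to $j\to\infty$. Since
$k\in L^2$, dominated convergence gives
\begin{equation}\label{eq:boundary}
\int_V\int_{\R^d\setminus V}|k(x-y)|^2\,dy\,dx=o(|V|).
\end{equation}
For $\varphi\in L^2$ with compact spectrum put
\[
\|\varphi\|_*=\sup_x\Bigl\|\sum_{\la\in\La}c_\la(x)\varphi(\la-\cdot)\Bigr\|_2
\le K\|\varphi\|_2 .
\]
Let $T_\varphi$ and $\widetilde T_\varphi$ be the operators on $L^2(V)$ with
kernels
\[
\sum_{\la\in\La\cap U}c_\la(x)\varphi(\la-y)\qquad\text{and}\qquad
\sum_{\la\in\La}c_\la(x)\varphi(\la-y),
\]
respectively. Minkowski's inequality in the variable $y$ shows that
\begin{equation}\label{eq:tail}
\|T_\varphi-\widetilde T_\varphi\|_\HS^2
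\le K^2|V|\int_{|z|\ge\sqrt R/2}|\varphi(z)|^2\,dz=o(|V|).
\end{equation}
In particular $\|T_\varphi\|_\HS\le(\|\varphi\|_*+o(1))|V|^{1/2}$.

Let $\Pi$ be the orthogonal projection of $L^2(V)$ onto the span of the
functions $c_\la|_V$, $\la\in\La\cap U$. Then $\Pi T_\varphi=T_\varphi$ for
every $\varphi$. Let $M$ be the operator on $L^2(V)$ with kernel $k(x-y)$. It is
a compression of the orthogonal projection onto $PW_S$, so $0\le M\le1$.

\begin{claim}\label{cl:proj}
We have $\|\Pi-M\|_\HS^2\le(\Delta+o(1))|V|$. In particular $\Delta\ge0$.
\end{claim}

\begin{proof}
The translates of $k$ belong to $PW_S$, so $\widetilde T_k=M$ by
\eqref{eq:balayage}. Now \eqref{eq:tail} gives $\|(1-\Pi)M\|_\HS^2=o(|V|)$.
Since $M\ge M^2$,
\[
\tr(\Pi M)\ge\tr(\Pi M^2)=\|\Pi M\|_\HS^2=\|M\|_\HS^2-o(|V|).
\]
Therefore
\begin{align*}
\|\Pi-M\|_\HS^2&=\tr\Pi-2\tr(\Pi M)+\|M\|_\HS^2\\
&\le\#(\La\cap U)-\|M\|_\HS^2+o(|V|).
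\end{align*}
By \eqref{eq:boundary}, $\|M\|_\HS^2=(|S|+o(1))|V|$.
\end{proof}

\begin{claim}\label{cl:off}
If $\varphi\in L^2$ has compact spectrum and $\hat\varphi=0$ a.e. on $S$, then
\[
\Bigl|\int\varphi\,d\nu\Bigr|\le\Delta^{1/2}\|\varphi\|_* .
\]
\end{claim}

\begin{proof}
We compute the trace of the finite rank operator $T_\varphi$ in two ways. As
$\varphi$ vanishes at infinity,
\[
\tr T_\varphi=\int_V\sum_{\la\in\La\cap U}c_\la(x)\varphi(\la-x)\,dx
=\Bigl(\int\varphi\,d\nu+o(1)\Bigr)|V|.
\]
On the other hand,
$\tr T_\varphi=\tr((\Pi-M)T_\varphi)+\tr(T_\varphi M)$. By
Claim~\ref{cl:proj} the first term has modulus at most
$(\Delta^{1/2}\|\varphi\|_*+o(1))|V|$. The second one equals
\[
\int_V\sum_{\la\in\La\cap U}c_\la(x)\int_V\varphi(\la-y)k(y-x)\,dy\,dx .
\]
Since $\varphi*k=0$, the inner integral only changes sign if it is taken over
$\R^d\setminus V$. The Cauchy--Schwarz inequality and \eqref{eq:boundary} give
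\[
|\tr(T_\varphi M)|\le K\|\varphi\|_2\int_V
\Bigl(\int_{\R^d\setminus V}|k(y-x)|^2dy\Bigr)^{1/2}dx=o(|V|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}(a)]
We have $\int\varphi\,d\nu=\int\hat\varphi\,\check\nu$. Thus
Claim~\ref{cl:off} and \eqref{eq:onS} yield
$\|\check\nu-1_S\|_2^2\le K^2\Delta$. In particular $\check\nu\in L^2$, so the
reflection of $\nu$ in the origin has a density $u$, and $\hat u=\check\nu$.
Then $\|u\|_1\le K$ and $\|k_S-u\|_2^2\le K^2\Delta$, and we use this
decomposition in \eqref{eq:L}.
\end{proof}

\section{Interpolation theorem. Periodic case.}\label{sect:periodic}

Let $\T^d=\R^d/\Z^d$ and $e_a(x)=e(a\cdot x)$. For a set $A\subset\Z^d$ with $N$
elements, let $\cT_A$ be the span of $\{e_a\}_{a\in A}$ and let
$k_A=\sum_{a\in A}e_a$.

\begin{lemma}\label{lem:periodic}
Let $X\subset\T^d$ consist of $m$ points and let $K\ge1$. Suppose that every
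function on $X$ which is bounded by $1$ is the restriction of some $f\in\cT_A$
with $\|f\|_\infty\le K$. Then $m\le N$ and, for $0<\eta\le1/3$,
\[
\int_{\T^d}H_\tau(|k_A|)\le(1+4\eta)K,\qquad\tau>2K\eta^{-4}(N-m+1).
\]
\end{lemma}

The proof takes three steps.

\medskip
\noindent{\it The averaged kernel:}
The space $Y=\{f\in\cT_A:f|_X=0\}$ has dimension $r=N-m$. Let $P$ be the
orthogonal projection of $L^2(\T^d)$ onto $Y$. For a continuous function $g$
let $Ig$ be the unique element of $\cT_A\ominus Y$ which agrees with $g$ on $X$.
We write $Ig=\sum_{x\in X}g(x)\ell_x$. We will not estimate the norm of $I$. We
only use that
\begin{equation}\label{eq:lift}
\|g\|_\infty\le1\ \Longrightarrow\ Ig=f-Pf\ \text{ for some }f\in\cT_A,\
\|f\|_\infty\le K .
\end{equation}
Put
\[
\nu(y)=\sum_{x\in X}\ell_x(x+y).
\]
Then $\nu\in\cT_A$. For $a\in A$ we have $Ie_a=e_a-Pe_a$, whence
$\hat\nu(a)=\langle Ie_a,e_a\rangle=1-\|Pe_a\|_2^2$. Consequently
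\begin{equation}\label{eq:close}
\|k_A-\nu\|_2^2=\sum_{a\in A}\|Pe_a\|_2^4\le\sum_{a\in A}\|Pe_a\|_2^2=r .
\end{equation}

\medskip
\noindent{\it Random data:}
The term $Pf$ in \eqref{eq:lift} may be large at any given point. It becomes
negligible when it is tested simultaneously at many more than $r$ random points.
Denote $\chi(z)=z/\max(1,|z|)$.

\begin{claim}\label{cl:random}
Let $n\ge1$ be an integer. Let $\psi\in C(\T^d)$ satisfy $|\psi|\le1$,
$\psi\nu\ge0$ and $n\|\psi\|_2^2\le\eta^2$. Then
\[
(1-\eta)\int_{\T^d}\psi\nu\le K\bigl(1+\sqrt{r/n}\bigr).
\]
\end{claim}

\begin{proof}
Take $t_1,\dots,t_n$ uniformly distributed in $\T^d$ and
$\omega_1,\dots,\omega_n$ uniformly distributed on the unit circle, all of them
independent. Define a random function and a random functional by
\[
g(x)=\chi\Bigl(\sum_{j=1}^n\omega_j\psi(t_j-x)\Bigr),\qquad
\sigma(f)=\sum_{j=1}^n\bar\omega_jf(t_j).
\]
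Let $y_1,\dots,y_r$ be an orthonormal basis of $Y$. In \eqref{eq:lift} we have
$\|Pf\|_2\le K$, so
\[
|\sigma(Ig)|\le Kn+K\Bigl(\sum_{i=1}^r|\sigma(y_i)|^2\Bigr)^{1/2}.
\]
Since $\E|\sigma(y_i)|^2=n$, it follows that
\begin{equation}\label{eq:upper}
|\E\,\sigma(Ig)|\le K(n+\sqrt{nr}).
\end{equation}

Next we compute this expectation. By symmetry it equals
\[
n\sum_{x\in X}\E\bigl[\ell_x(t_1)\,\bar\omega_1g(x)\bigr].
\]
The map $\chi$ commutes with rotations, so
\[
\bar\omega_1g(x)=\chi\bigl(\psi(t_1-x)+Z_x\bigr),\qquad
Z_x=\bar\omega_1\sum_{j=2}^n\omega_j\psi(t_j-x).
\]
The variable $Z_x$ is independent of $t_1$, and its law is rotation invariant
and does not depend on $x$. Let $Z$ have this law and put
$\Theta(z)=\E\chi(z+Z)$. Then
\begin{equation}\label{eq:exact}
\E\,\sigma(Ig)=n\sum_{x\in X}\int_{\T^d}\ell_x(t)\,\Theta(\psi(t-x))\,dt
=n\int_{\T^d}\Theta(\psi)\,\nu .
\end{equation}

The function $\Theta$ commutes with rotations and with complex conjugation.
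Hence $\Theta(0)=0$, and $\Theta(z)/z$ is a real number which depends only on
$|z|$. The function $s\mapsto\Re\chi(s+Z)$ is nondecreasing on $\R$, and its
derivative equals one for $0<s<1-|Z|$. Thus, for $0<s\le1$,
\[
\Re\chi(s+Z)-\Re\chi(Z)\ge\min\bigl(s,(1-|Z|)_+\bigr)\ge s(1-|Z|).
\]
We take expectations and use $\E|Z|^2=(n-1)\|\psi\|_2^2\le\eta^2$. This gives
$\Theta(s)/s\ge1-\eta$. As $\psi\nu\ge0$, the right-hand side of
\eqref{eq:exact} is at least $n(1-\eta)\int\psi\nu$. It remains to compare with
\eqref{eq:upper}.
\end{proof}

\noindent{\it Choice of the test function:}
Let $n$ be the integer part of $(r+1)/\eta^2$. Then $n\ge1$, $r/n\le\eta^2$, and
the condition on $\tau$ gives
\[
\tau\eta^2/n>2K\ge(1+3\eta)K.
\]
Let $\psi=\chi(\bar\nu/\tau)$ and $u=\nu-\tau\bar\psi$. Checking separately the
points where $|\nu|\le\tau$ and where $|\nu|>\tau$, we see that
$\psi\nu=|u|+\tau|\psi|^2$. Hence
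\[
J:=\int_{\T^d}\psi\nu=\|u\|_1+\tau\|\psi\|_2^2 .
\]

Suppose that $J>(1+3\eta)K$. Then there is $\beta\in(0,1]$ with
\[
(1+3\eta)K<\beta J\le\tau\eta^2/n.
\]
We have $n\|\beta\psi\|_2^2\le n\beta J/\tau\le\eta^2$, so
Claim~\ref{cl:random} applies to $\beta\psi$. It gives
$\beta J\le K(1+\eta)/(1-\eta)\le(1+3\eta)K$, a contradiction. Therefore
$J\le(1+3\eta)K$.

Finally write $k_A=u+v$, where $v=\tau\bar\psi+(k_A-\nu)$. By \eqref{eq:close},
$\|v\|_2^2\le2\tau^2\|\psi\|_2^2+2r$, and so
\[
\int_{\T^d}H_\tau(|k_A|)\le\|u\|_1+\frac{\|v\|_2^2}{2\tau}
\le J+\frac r\tau\le(1+4\eta)K .
\]
Lemma~\ref{lem:periodic} is proved. \qed

\section{Interpolation theorem. General case.}\label{sect:general}

The passage between the torus and $\R^d$ rests on the following statement, which
will be used again in the next section. Fix $b\ge\sqrt d$ and put
\[
A_R=\{a\in\Z^d:\ \dist(a,RS)\le b\},\qquad N_R=\#A_R .
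\]

\begin{claim}\label{cl:limit}
As $R\to\infty$ we have $N_R/R^d\to|S|$. Moreover, if $G\in C^1[0,\infty)$,
$G(0)=0$ and $|G'(t)|\le Ct$, then
\[
R^d\int_{\T^d}G\bigl(R^{-d}|k_{A_R}|\bigr)\to\int_{\R^d}G(|k_S|).
\]
\end{claim}

\begin{proof}
The union of the cubes $R^{-1}(a+Q_1)$, $a\in A_R$, has measure $N_R/R^d$. It
contains $S$ and lies in the $2b/R$-neighborhood of $S$. Since $S$ is compact,
the first assertion follows. For the same reason the Riemann sums
\[
g_R(x)=R^{-d}k_{A_R}(x/R)\,1_{Q_R}(x)
\]
converge to $k_S$ locally uniformly. As
$\|g_R\|_2^2=N_R/R^d\to\|k_S\|_2^2$, they converge in $L^2$. Finally,
$|G(s)-G(t)|\le C(s+t)|s-t|$ implies $\int G(|g_R|)\to\int G(|k_S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}(b)]
Fix $K_1>K$ and $0<\delta<1/(2K_1)$. Convolve $1_{Q_1}$ with a sufficiently
concentrated probability density which belongs to the Schwartz class and has
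compact spectrum. We obtain a Schwartz function $\phi\ge0$ with
\[
\sum_{n\in\Z^d}\phi(x+n)=1,\qquad\phi\ge1-\delta\ \text{ on }Q_{1-\delta}.
\]
Choose $b\ge\sqrt d$ so that $\hat\phi$ is supported in $\{|\xi|\le b\}$.

Given $F\in B_S$, consider
\[
f(x)=\sum_{n\in\Z^d}F(R(x+n))\,\phi(x+n).
\]
Its Fourier coefficients are the values on $\Z^d$ of the Fourier transform of
$F(Rx)\phi(x)$, so $f\in\cT_{A_R}$. Also $\|f\|_\infty\le\|F\|_\infty$, and
\[
|f(x)-F(Rx)|\le2\delta\|F\|_\infty,\qquad x\in Q_{1-\delta}.
\]

Let $X=R^{-1}(\La-z)\cap Q_{1-\delta}$ for some $z\in\R^d$, and regard $X$ as a
subset of $\T^d$. The sequence $\La-z$ has the same interpolation constant as
$\La$. So any data on $X$ which are bounded by $1$ are matched, with an error of
at most $2\delta K_1$, by some $f\in\cT_{A_R}$ with $\|f\|_\infty\le K_1$.
Correcting the error repeatedly, we see that $X$ satisfies the hypothesis of
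Lemma~\ref{lem:periodic} with the constant
\[
K_2=K_1/(1-2\delta K_1).
\]

Along a suitable sequence $R\to\infty$, and with suitable $z=z(R)$, we have
$\#X/R^d\to(1-\delta)^dD^+(\La)$. Since $\#X\le N_R$ and $\delta$ is arbitrarily
small, $\Delta\ge0$.

Now let $\tau>2K\eta^{-4}\Delta$. If $K_1-K$ and $\delta$ are small enough, then
for all large $R$ in our sequence
\[
\tau R^d>2K_2\eta^{-4}(N_R-\#X+1).
\]
Observe that $R^dH_\tau(R^{-d}t)=H_{\tau R^d}(t)$. Hence
Lemma~\ref{lem:periodic} and Claim~\ref{cl:limit} give
$L_S(\tau)\le(1+4\eta)K_2$. We let $K_1\to K$ and $\delta\to0$.
\end{proof}

\section{Filters}\label{sect:filters}

We now bound the regularized Lebesgue constant from below.

\begin{lemma}\label{lem:L}
For every compact $S\subset\R^d$ of positive measure and every $\tau>0$,
\[
L_S(\tau)\ge\frac1\pi\log\frac{|S|}\tau .
\]
\end{lemma}

Before proving the lemma we derive the main results from it.

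\begin{proof}[Proof of Theorems~\ref{thm:inter} and~\ref{thm:sampl}]
For interpolation take $\eta=1/(\pi K)$ in Theorem~\ref{thm:filter}(b). Together
with Lemma~\ref{lem:L} it gives
\[
\log(|S|/\tau)\le\pi K+4\quad\text{for all }\tau>2\pi^4K^5\Delta .
\]
Hence $2\pi^4K^5\Delta\ge e^{-\pi K-4}|S|$, which is Theorem~\ref{thm:inter}.

For sampling we may assume $\Delta<\infty$. The case $\Delta=0$ is excluded by
Theorem~\ref{thm:filter}(a), because $L_S$ is unbounded. The choice
$\tau=\pi K^2\Delta/2$ then gives $\log(|S|/\tau)\le\pi K+1$, which is
Theorem~\ref{thm:sampl}.
\end{proof}

As in \cite{MPS81}, the proof of Lemma~\ref{lem:L} exploits an ordering of the
frequencies. We order $\Z^d$ lexicographically and use Szeg\H{o}'s theorem in
the form due to Helson and Lowdenslager \cite{HL58}, see also
\cite[Ch.~8]{R62}:

\emph{If $W$ is a positive continuous function on $\T^d$, then}
\[
\exp\int_{\T^d}\log W=\inf_q\int_{\T^d}|1+q|^2\,W,
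\]
\emph{where $q$ runs over the trigonometric polynomials all of whose frequencies
are strictly positive in this order.}

\begin{claim}\label{cl:szego}
If $A\subset\Z^d$ has $N$ elements and $0<s<1$, then
\[
\exp\int_{\T^d}\log\bigl(1+s^2|k_A|^2\bigr)\ge1+s(1-e^{-sN})^2 .
\]
\end{claim}

\begin{proof}
Let $a_0<\dots<a_{N-1}$ be the elements of $A$. The set
$E_j=\{a_j-a_i:i<j\}$ has $j$ elements. For $q$ as above, the Fourier
coefficient of $(1+q)k_A$ at $a_j$ is $y_j=1+\sum_{n\in E_j}\hat q(n)$. Thus
\[
\int_{\T^d}|1+q|^2(1+s^2|k_A|^2)\ge1+\Sigma,\qquad
\Sigma=\|q\|_2^2+s^2\sum_j|y_j|^2 .
\]

Put $\rho=1-s$ and $h=\sum_j\rho^j1_{E_j}$. Since $\#(E_i\cap E_j)\le\min(i,j)$,
\[
\sum_nh(n)^2\le\sum_{i,j\ge0}\rho^{i+j}\min(i,j)
=\sum_{l\ge1}\Bigl(\sum_{j\ge l}\rho^j\Bigr)^2=\frac{\rho^2}{s^2(1-\rho^2)} .
\]
We apply the Cauchy--Schwarz inequality to the identity
\[
\frac{1-\rho^N}{s}=\sum_{j=0}^{N-1}\rho^jy_j-\sum_nh(n)\hat q(n).
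\]
Since $\sum_j\rho^{2j}\le1/(1-\rho^2)$, the result is
\[
(1-\rho^N)^2\le\Sigma\,\frac{1+\rho^2}{1-\rho^2}\le\frac\Sigma s .
\]
As $\rho^N\le e^{-sN}$, the claim follows from Szeg\H{o}'s theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L}]
We use Claim~\ref{cl:szego} for the sets $A_R$, with $sR^{-d}$ in place of $s$,
and pass to the limit by Claim~\ref{cl:limit}. This gives
\[
\int_{\R^d}\log\bigl(1+s^2|k_S|^2\bigr)\ge s\bigl(1-e^{-s|S|}\bigr)^2,
\qquad s>0 .
\]
The function
\[
G(t)=\frac1\pi\int_0^{\pi/(2\tau)}\log(1+s^2t^2)\,\frac{ds}{s^2}
\]
vanishes at the origin, and
\[
G'(t)=\frac2\pi\arctan\frac{\pi t}{2\tau}\le\min(1,t/\tau)=H_\tau'(t).
\]
Hence $G\le H_\tau$. By Fubini's theorem,
\[
\pi L_S(\tau)\ge\int_0^w(1-e^{-t})^2\,\frac{dt}t,\qquad w=\frac{\pi|S|}{2\tau}.
\]
The last integral minus $\log w$ is a decreasing function of $w$. Its limit at
infinity is $\gamma-\log2$, where $\gamma$ is Euler's constant; to see this,
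write $(1-e^{-t})^2=2(1-e^{-t})-(1-e^{-2t})$. It remains to note that
$\gamma+\log(\pi/4)>0$.
\end{proof}

\noindent{\bf Remark.} Since $\int_0^\infty\log(1+s^2t^2)s^{-2}ds=\pi t$,
Claim~\ref{cl:szego} also gives Littlewood's inequality in the form
$\|k_A\|_1\ge\frac1\pi\log N-O(1)$. For earlier explicit constants see
\cite{St82,BG26}.

\medskip

Let us return to Lipschitz functions. Denote by $B^1_S$ the space of functions
whose first order partial derivatives belong to $B_S$. Following \cite{LO14},
call $\La$ sampling for $B_S^1$ if $\|\nabla F\|_\infty$ is bounded by a
multiple of the Lipschitz constant of $F|_\La$. Call it interpolating if every
Lipschitz function on $\La$ extends to an element of $B_S^1$.

\begin{cor}
Let $\La$ be separated and relatively dense. If it is sampling for $B^1_S$, then
$D^-(\La)>|S|$. If it is interpolating for $B^1_S$, then $D^+(\La)<|S|$.
\end{cor}

\begin{proof}
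By separation, the Lipschitz constant of a function on $\La$ is bounded by a
multiple of its supremum. By relative density,
$\|F\|_\infty\le\sup_\La|F|+C\|\nabla F\|_\infty$. So in the first case $\La$ is
sampling for $B_S\subset B_S^1$. A bounded element of $B_S^1$ has spectrum in
$S\cup\{0\}$, so in the second case $\La$ is interpolating for $B_{S\cup\{0\}}$.
Theorems~\ref{thm:inter} and~\ref{thm:sampl} apply.
\end{proof}

\section{Convex spectra}\label{sect:convex}

The quantities $\kappa_S(\eps)$ do not change under invertible affine maps of
$S$. By John's theorem we may therefore assume that the convex body $S$ lies
between two concentric balls of radii $1$ and $d$. Since $\kappa_S\ge1$, the
lower bounds in Theorem~\ref{thm:convex} need a proof only for small $\eps$.

Let $\La$ be any sequence admitted in the definition of $\kappa_S(\eps)$ and let
$K$ be its constant. In both cases Theorem~\ref{thm:filter}, with $\eta=1/3$ in
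part (b), gives
\begin{equation}\label{eq:both}
L_S(200K\eps|S|)\le3K .
\end{equation}

\medskip
\noindent{\it The lower bound for convex bodies:}
Yudin and Yudin \cite{YY77} showed that the Lebesgue constants of planar convex
sets grow at least like $\log^2$; see \cite{Li06} for higher dimensions. We need
a version which tolerates an error in $L^2$. We get it by applying Hardy's
inequality in one variable at a time, a device which is also used in \cite{H21}.
The inequality reads \cite{HT35}:

\emph{If $g\in L^1(\R)$ and $\hat g=0$ on $(-\infty,0)$, then
$\int_0^\infty|\hat g(t)|\,dt/t\le\pi\|g\|_1$.}

\begin{lemma}\label{lem:convex}
There is $\delta_d>0$ with the following property. If $S\subset\R^d$ is a convex
body, $0<\delta<\delta_d$, $u\in L^1(\R^d)$ and
$\|\hat u-1_S\|_2^2\le\delta|S|$, then $\|u\|_1\gtrsim\log^d(1/\delta)$.
\end{lemma}

\begin{proof}
For $d=1$ take $\tau=\delta|S|$ in Lemma~\ref{lem:L}. Let $d\ge2$ and suppose
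that the lemma holds in dimension $d-1$. The statement is affinely invariant, so
we normalize $S$ as above and translate it to have $\min_S\xi_1=0$. By
convexity, for $0<t\le1$ the section $S_t=\{\xi':(t,\xi')\in S\}$ contains a
ball of radius $t/d$. Thus $|S_t|\gtrsim t^{d-1}$.

Fix a smooth probability density $\rho$ supported in the unit ball. Put
$r=\delta^{1/d}$ and $g(x)=k_S(x)\check\rho(rx)$. Then
\begin{equation}\label{eq:g}
\|g\|_1\le\|u\|_1+\|k_S-u\|_2\,r^{-d/2}\|\rho\|_2\le\|u\|_1+C_d .
\end{equation}
The function $\hat g$ is the mollification of $1_S$ at scale $r$. So it vanishes
for $\xi_1\le-r$, and $\|\hat g-1_S\|_2^2\lesssim r$.

Let $g_t(x')=\int g(x_1,x')e(-tx_1)\,dx_1$, so that
$\widehat{g_t}=\hat g(t,\cdot)$. Hardy's inequality in $x_1$, integrated in
$x'$, gives
\[
\int_0^1\|g_t\|_1\,\frac{dt}{t+r}\le\pi\|g\|_1 .
\]
By Chebyshev's inequality, all $t\in[r^{1/(4d)},1]$ outside a set of measure
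$\lesssim r^{1/2}$ satisfy
\[
\|\widehat{g_t}-1_{S_t}\|_2^2\le r^{1/2}\lesssim r^{1/4}|S_t| .
\]
For these $t$ and small $\delta$ the induction hypothesis yields
$\|g_t\|_1\gtrsim\log^{d-1}(1/r)$. The exceptional set contributes
$\lesssim r^{1/4}$ to $\int dt/(t+r)$. Hence $\|g\|_1\gtrsim\log^d(1/r)$, and we
conclude by \eqref{eq:g}.
\end{proof}

By \eqref{eq:L} and \eqref{eq:both} there is a function $u$ with
$\|u\|_1\le3K$ and $\|\hat u-1_S\|_2^2\le1200K^2\eps|S|$. Either
$K\ge\eps^{-1/4}$, or Lemma~\ref{lem:convex} applies with
$\delta=1200\,\eps^{1/2}$. In both cases $K\gtrsim\log^d(1/\eps)$.

\medskip
\noindent{\it The ball:}
Let $S$ be the unit ball and $d\ge2$. Then
$k_S(x)=|x|^{-d/2}J_{d/2}(2\pi|x|)$. So for large $R$ we have
$|k_S|\gtrsim R^{-(d+1)/2}$ on a fixed proportion of the shell $R<|x|<2R$.
Taking $R\simeq\tau^{-2/(d+1)}$ we get
$L_S(\tau)\gtrsim\tau^{-(d-1)/(d+1)}$ for small $\tau$. By \eqref{eq:both},
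either $K\eps\gtrsim1$ or $K\gtrsim(K\eps)^{-(d-1)/(d+1)}$. In both cases
$K\gtrsim\eps^{-(d-1)/(2d)}$.

For sampling we improve this by going back to Claim~\ref{cl:off}. With the
notation of Section~\ref{sect:sampling}, let
$\sigma_x=\sum_\la c_\la(x)\delta_\la-\delta_x$. Then $\|\sigma_x\|\le2K$ and
$\check\sigma_x=0$ on $S$. Put $h=10\eps$ and $E=\{1<|\xi|<1+h\}$, so that
$|E|\simeq h$ and $|E|>9\Delta$.

Fix a smooth real function $\beta$ supported in $[-2,2]$ such that $\beta\ge0$
on $[0,2]$, $\beta\ge1$ on $[0,1]$, and the moments of $\beta$ of order less
than $d$ vanish. The last condition is met by adjusting $\beta$ on $(-2,0)$. Let
$w(\xi)=\beta((|\xi|-1)/h)$. In polar coordinates
\[
\check w(y)=\int\beta\Bigl(\frac{t-1}h\Bigr)\Psi(t,y)\,dt,\qquad
\Psi(t,y)=t^{d-1}\int_{|\omega|=1}e(t\omega\cdot y)\,d\omega .
\]
The standard estimates for Bessel functions give
$|\partial_t^j\Psi(t,y)|\lesssim(1+|y|)^{j-(d-1)/2}$ for $1/2\le t\le2$ and
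$j\le d$. When $1+|y|\ge1/h$ we use this with $j=0$. Otherwise we subtract from
$\Psi$ its Taylor polynomial of degree $d-1$ at $t=1$ and use $j=d$. Both times
we get $|\check w(y)|\lesssim h^{(d+1)/2}$. Since $w\ge1_E$ outside $S$,
\[
\int_E|\check\sigma_x|^2\le\int w\,|\check\sigma_x|^2
\le\|\check w\|_\infty\|\sigma_x\|^2\lesssim K^2h^{(d-1)/2}|E| .
\]

Suppose that $K\le c\,h^{-(d-1)/4}$, with $c$ so small that the left-hand side
is at most $|E|/4$ for all $x$. Let $\hat\varphi=1_E$. Plancherel's theorem
gives $\|\varphi\|_*\le\frac32|E|^{1/2}$. Moreover
\[
\Bigl|\sum_\la c_\la(x)\varphi(\la-x)-|E|\Bigr|
=\Bigl|\int_E\check\sigma_x(\xi)e(-x\cdot\xi)\,d\xi\Bigr|\le\frac{|E|}2 ,
\]
so $|\int\varphi\,d\nu|\ge|E|/2$. Now Claim~\ref{cl:off} gives $|E|\le9\Delta$,
which is false. Hence $K\gtrsim\eps^{-(d-1)/4}$.

\medskip

The two remaining upper bounds come from classical constructions.

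\medskip
\noindent{\it The cube:}
For $0<h<1/2$ put
\[
s_h(x)=\prod_{i=1}^d\frac{\sin\pi hx_i}{\pi hx_i},\qquad
\varphi(x)=s_h(x)\prod_{i=1}^d\frac{\sin\pi x_i}{\pi x_i}.
\]
Splitting the sum in each variable at distance $1/h$, we find
\[
\sum_{n\in\Z^d}|\varphi(x-n)|\le\Bigl(\frac2\pi\log\frac1h+C\Bigr)^d .
\]
The series $\sum a(n)\varphi(x-n)$ interpolates $a\in\ell^\infty(\Z^d)$ and has
spectrum in $\overline{Q}_{1+h}$. If $F$ is bounded and has spectrum in
$\overline{Q}_{1-h}$, then the cardinal series of the function
$y\mapsto F(y)s_h(x-y)$, evaluated at $y=x$, gives
$F(x)=\sum F(n)\varphi(x-n)$. Taking $h\simeq\eps$ and rescaling, we obtain
$\kappa_S(\eps)\le(\frac2\pi\log\frac1\eps+C_d)^d$ for every cube. For $d=1$
this is the bound quoted after \eqref{eq:log}.

\medskip
\noindent{\it The upper bound for convex bodies:}
Normalize $S$ as above, with the two balls centered at the origin. Let $h>0$ be
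small and let $A$ be one of the sets
\[
A^\pm=h\Z^d\cap(1\pm\sqrt d\,h)S .
\]
Its cardinality $N$ satisfies $Nh^d=(1+O(h))|S|$. Choose Fekete points
$x_1,\dots,x_N$, that is, points which maximize
$|\det(e(a\cdot x_j))_{a\in A,\,j\le N}|$. By Cramer's rule the corresponding
Lagrange polynomials $\ell_j$, with frequencies in $A$, are bounded by $1$.

Put $\La_j=x_j+h^{-1}\Z^d$. The sequence $\La=\bigcup_j\La_j$ has density
$Nh^d$. For $v\in\ell^\infty(\La)$ define
\[
Tv(x)=\sum_{j=1}^N\ell_j(x)\sum_{\la\in\La_j}v(\la)\,s_h(x-\la)^2 .
\]
The translates of $s_h^2$ by $h^{-1}\Z^d$ add up to one, so
$\|Tv\|_\infty\le N\|v\|_\infty$. Also $Tv=v$ on $\La$, and the spectrum of
$s_h^2$ is $[-h,h]^d\subset\sqrt d\,hS$.

If $A=A^-$, then $Tv\in B_S$ by convexity, and $K_0(\La)\le N$. If $A=A^+$ and
$F\in B_S$, then the $h^{-1}\Z^d$-periodization of $y\mapsto F(y)s_h(x-y)^2$ has
frequencies in $A$ and equals $F(x)$ at $y=x$. Lagrange's formula for it reads
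$F=T(F|_\La)$, so $K(\La)\le N$. Taking for $h$ a small multiple of $\eps$ we
get $\kappa_S(\eps)\lesssim\eps^{-d}$. This completes the proof of
Theorem~\ref{thm:convex}. \qed

\begin{thebibliography}{GHOR19}

\bibitem[B89]{B89}
A. Beurling, \emph{The collected works of Arne Beurling, Vol. 2: Harmonic
analysis}, Birkh\"auser, Boston, 1989.

\bibitem[BG26]{BG26}
T. F. Bloom and B. Green, \emph{Remarks on the inverse Littlewood conjecture},
arXiv:2602.16482.

\bibitem[GHOR19]{GHOR19}
K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a and J. L. Romero, \emph{Strict
density inequalities for sampling and interpolation in weighted spaces of
holomorphic functions}, J. Funct. Anal. \textbf{277} (2019), 108282.

\bibitem[H21]{H21}
B. Hanson, \emph{Littlewood's problem for sets with multidimensional
structure}, Int. Math. Res. Not. (2021).

\bibitem[HL58]{HL58}
H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in
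several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem[HT35]{HT35}
E. Hille and J. D. Tamarkin, \emph{On the absolute integrability of Fourier
transforms}, Fund. Math. \textbf{25} (1935), 329--352.

\bibitem[Ko81]{Ko81}
S. V. Konyagin, \emph{On the Littlewood problem}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{45} (1981), 243--265.

\bibitem[KN15]{KN15}
G. Kozma and S. Nitzan, \emph{Combining Riesz bases}, Invent. Math.
\textbf{199} (2015), 267--285.

\bibitem[KR65]{KR65}
K. Kuratowski and C. Ryll-Nardzewski, \emph{A general theorem on selectors},
Bull. Acad. Polon. Sci. \textbf{13} (1965), 397--403.

\bibitem[La67]{La67}
H. J. Landau, \emph{Necessary density conditions for sampling and interpolation
of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem[Li06]{Li06}
E. Liflyand, \emph{Lebesgue constants of multiple Fourier series}, Online J.
Anal. Comb. \textbf{1} (2006).

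\bibitem[LO14]{LO14}
Yu. Lyubarskii and J. Ortega-Cerd\`a, \emph{Bandlimited Lipschitz functions},
Appl. Comput. Harmon. Anal. \textbf{37} (2014), 307--324.

\bibitem[MPS81]{MPS81}
O. C. McGehee, L. Pigno and B. Smith, \emph{Hardy's inequality and the $L^1$
norm of exponential sums}, Ann. of Math. \textbf{113} (1981), 613--618.

\bibitem[OU12]{OU12}
A. Olevskii and A. Ulanovskii, \emph{On multi-dimensional sampling and
interpolation}, Anal. Math. Phys. \textbf{2} (2012), 149--170.

\bibitem[OU15]{OU15}
A. Olevskii and A. Ulanovskii, \emph{On irregular sampling in Bernstein
spaces}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 47--50.

\bibitem[OU18]{OU18}
A. Olevskii and A. Ulanovskii, \emph{On irregular sampling and interpolation in
Bernstein spaces}, Proc. Steklov Inst. Math. \textbf{303} (2018), 178--192.

\bibitem[OC26]{OC26}
J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and
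triangles}, arXiv:2609.18426.

\bibitem[R62]{R62}
W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem[St82]{St82}
J. D. Stegeman, \emph{On the constant in the Littlewood problem}, Math. Ann.
\textbf{261} (1982), 51--54.

\bibitem[W26]{W26}
Z. Wan, \emph{Sets with no Riesz bases of exponentials}, arXiv:2609.16674.

\bibitem[Y26]{Y26}
J.-Q. Yang, \emph{Erd\H{o}s's robust polynomial interpolation problem: the
optimal exponential scale}, arXiv:2609.14769.

\bibitem[YY77]{YY77}
A. A. Yudin and V. A. Yudin, \emph{Discrete imbedding theorems and Lebesgue
constants}, Math. Notes \textbf{22} (1977), 702--711.

\end{thebibliography}

\end{document}
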